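\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\renewcommand\P{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}

\newcommand\mainstatement{%
Suppose that $a,b,c,d\in\Q^*$ and that $abcd$ is a square. If $V_{a,b,c,d}$
has a rational point outside its $48$ lines and the four coordinate planes,
then its rational points are Zariski dense, and they are dense in
$V_{a,b,c,d}(\R)$ for the real analytic topology.}

\title[Density on diagonal quartic surfaces]{A short proof of the density of
rational points on diagonal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
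Logan, McKinnon, and van Luijk proved that if $abcd$ is a nonzero square, then
one rational point on the surface $ax^4+by^4+cz^4+dw^4=0$, away from its lines
and the coordinate planes, forces the rational points to be dense in the
Zariski and real topologies. We give a short proof that needs neither Mazur's
theorem nor a computer. The two elliptic fibres through a point are described
by mutually reciprocal triples of rational numbers, and all questions of
torsion are then settled by the Nagell--Lutz theorem.
\end{abstract}

\maketitle

\section{Introduction}

For nonzero rational numbers $a,b,c,d$, write $V_{a,b,c,d}$ for the quartic
surface $ax^4+by^4+cz^4+dw^4=0$ in $\P^3$. Our purpose is to give an elementary
proof of the following result of Adam Logan, David McKinnon, and Ronald van
Luijk \cite[Theorem 1.1]{LMvL}.

\begin{theorem}\label{main}
\mainstatement
\end{theorem}

These are K3 surfaces, and in general it is not known whether a K3 surface with
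one rational point must have a dense set of them. Noam Elkies \cite{elkies}
established density for $V_{1,1,1,-1}$, whose coefficients do not have square
product. When the product is a square, a construction of Herbert Richmond
\cite{richmond} yields new rational points from a given one, and a surface with
a rational point has two elliptic fibrations over $\Q$.

The proof in \cite{LMvL} shows that Richmond's construction gives a divisor
class of infinite order on one of the two fibres through the given point. It
uses Mazur's torsion theorem and a study of two rational self-maps of the
surface to reduce to classes of order $3$ or $4$. These occur along curves of
genus $41$ and $13$, whose genera and mutual intersections are found with
Magma. Sir Peter Swinnerton-Dyer \cite{SD} gave a second proof. According to
the account in \cite{vL}, on which we rely here, it is cleaner than the first
and is based on explicit formulas from \cite{SDdiag}. Swinnerton-Dyer, and then
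van Luijk \cite{vL} by means of Merel's theorem, also treated arbitrary
surfaces with two elliptic fibrations, with a computable exceptional set in
place of the lines and planes.

We keep the plan of \cite{LMvL}, which is to move along the two fibrations in
turn. That plan has its roots in the work of Fedor Bogomolov, Joe Harris, and
Yuri Tschinkel \cite{BT,HT} on potential density. Like Swinnerton-Dyer, we map
each fibre to an elliptic curve instead of using self-maps. The identities in
Lemmas \ref{cover} and \ref{torsion} are forms of the classical formulas for
halving and doubling a point; compare \cite[Section 2]{BZ}.

What we believe to be new is the treatment of torsion. In the next section we
attach to a fibre through a point a triple $(\alpha:\beta:\gamma)$, in such a
way that the other fibre has the triple
$(\alpha^{-1}:\beta^{-1}:\gamma^{-1})$. If a fibre has only finitely many
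rational points, then at every prime the two largest valuations in its triple
agree. Inversion reverses the order of the valuations, so this could hold for
both fibres only if $\alpha^2=\beta^2=\gamma^2$, which never happens. In
Section \ref{proof} the same criterion shows that along a fixed fibre, the
transverse fibre has infinitely many rational points with finitely many
exceptions. Hence no uniform bound on torsion is required. Real density then
takes three moves of a bishop on a square.

Besides the group law, we use two textbook results on elliptic curves. The
first is the existence of the dual isogeny \cite[Theorem III.6.1]{AEC}. It
implies that if $F\to E$ is a nonconstant morphism of elliptic curves over $\Q$
and $E(\Q)$ is infinite, then so is $F(\Q)$. The second is the integrality part
of the Nagell--Lutz theorem \cite[Chapter II]{ST}: if $f\in\Z[\xi]$ is a monic
cubic with distinct roots, then every affine rational point of finite order on
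$\eta^2=f(\xi)$ has integer coordinates.

\section{The elliptic fibres and their directions}

Throughout, $abcd$ is a square and $V=V_{a,b,c,d}$. The $48$ lines of $V$ make
up the locus where two of the terms $ax^4,by^4,cz^4,dw^4$ have sum zero. For
instance, the equations $ax^4+by^4=cz^4+dw^4=0$ define $16$ of them. We call a
point of $V$ \emph{general} if it is rational and lies on none of these lines
and on no coordinate plane.

\begin{define}
Let $Q$ be the smooth quadric $aX^2+bY^2+cZ^2+dW^2=0$, and let
$\tau\colon V\to Q$ be given by $(X:Y:Z:W)=(x^2:y^2:z^2:w^2)$. A \emph{fibre}
is a curve $\tau^{-1}(L)$, where $L$ is a line on $Q$, not necessarily defined
over $\Q$.
\end{define}

Each point of $V$ lies on exactly two fibres, one for each ruling of $Q$.

Let $P=(x_0:y_0:z_0:w_0)$ be a general point. Dividing the coordinates by
$x_0,y_0,z_0,w_0$ moves $P$ to $(1:1:1:1)$ and replaces the coefficients by
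$ax_0^4,by_0^4,cz_0^4,dw_0^4$. Their product is still a square, and their sum
is zero. We say that the new coordinates are \emph{centred at $P$}.

\begin{define}\label{direction}
Let $F=\tau^{-1}(L)$ be a fibre through a general point $P$. In coordinates
centred at $P$, the line $L$ joins $(1:1:1:1)$ to a unique point
$(r_1:r_2:r_3:0)$, so it is parametrized by
\begin{equation}\label{line}
(X:Y:Z:W)=(s+r_1t:s+r_2t:s+r_3t:s).
\end{equation}
The \emph{direction} of $F$ at $P$ is the point $(\alpha:\beta:\gamma)\in\P^2$
determined by
\[
r_1=\beta+\gamma,\qquad r_2=\gamma+\alpha,\qquad r_3=\alpha+\beta.
\]
\end{define}

Part (b) of the next proposition is the reason for this choice of coordinates.

\begin{prop}\label{reciprocal}
Let $F$ be a fibre with direction $(\alpha:\beta:\gamma)$ at a general
point~$P$.
\begin{itemize}
\item[(a)] The direction is rational, and $\alpha^2,\beta^2,\gamma^2$ are
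distinct and nonzero.
\item[(b)] The other fibre through $P$ has direction
$(\alpha^{-1}:\beta^{-1}:\gamma^{-1})$.
\item[(c)] The direction determines $P$ up to the signs of its coordinates.
\end{itemize}
\end{prop}

\begin{proof}
Centre the coordinates at $P$, so that $a+b+c+d=0$. The numbers $A=b+c$,
$B=c+a$, and $C=a+b$ are nonzero because $P$ is on no line. The line
\eqref{line} lies on $Q$ if and only if
\[
ar_1+br_2+cr_3=0\qquad\text{and}\qquad ar_1^2+br_2^2+cr_3^2=0.
\]
Subtracting the second equation from $\alpha+\beta+\gamma$ times the first, we
obtain the equivalent system
\begin{equation}\label{system}
A\alpha+B\beta+C\gamma=0,\qquad A\beta\gamma+B\gamma\alpha+C\alpha\beta=0.
\end{equation}
In particular $(\alpha,\beta)\ne(0,0)$. Eliminating $\gamma$ gives
$AB(\alpha^2+\beta^2)+(A^2+B^2-C^2)\alpha\beta=0$. Since $AB=ab-cd$ and
$A^2+B^2-C^2=-2(ab+cd)$, this says that
\begin{equation}\label{quadratic}
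ab(\alpha-\beta)^2=cd(\alpha+\beta)^2.
\end{equation}
If one side vanished then both would, so $\alpha^2\neq\beta^2$. As $ab\ne cd$,
we also have $\alpha\beta\ne0$. By symmetry the same holds for the other pairs
of coordinates. Because $ab/(cd)$ is a square, \eqref{quadratic} shows that
$(\alpha:\beta)$ is rational, and (a) follows from the first equation in
\eqref{system}.

Inverting $\alpha,\beta,\gamma$ interchanges the two equations in
\eqref{system}, and it gives a different point of $\P^2$ because
$\alpha^2\ne\beta^2$. This proves (b). For the same reason, the two equations
are independent as linear conditions on $(A,B,C)$. They therefore determine
$(A:B:C)$, and with it $(a:b:c:d)$. In the original coordinates this point is
$(ax_0^4:by_0^4:cz_0^4:dw_0^4)$, which proves (c).
\end{proof}

\begin{lemma}\label{smooth}
In the same situation, $F$ is a smooth, geometrically irreducible curve of
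genus $1$ over $\Q$. The number
\[
\lambda(F)=\frac{\alpha^2-\beta^2}{\alpha^2-\gamma^2}\in\Q\setminus\{0,1\}
\]
does not depend on the choice of the general point $P$ on $F$.
\end{lemma}

\begin{proof}
By Proposition \ref{reciprocal}(a), the line $L$ is defined over $\Q$ and the
numbers $r_1,r_2,r_3,0$ are distinct. They are the values of $-s/t$ at which
$L$ meets the coordinate planes. The cross-ratio of these four points is
\[
\frac{(r_2-r_1)\,r_3}{(r_3-r_1)\,r_2}=\lambda(F),
\]
and it is unaffected by rescaling the coordinates, so it depends only on $F$.

Let $M$ be the $2\times4$ matrix of a pair of linear equations for $L$. No
point of $L$ has two zero coordinates, so any two columns of $M$ are
independent. The Jacobian matrix of the corresponding quadratic equations for
$F$ is obtained by multiplying these columns by $2x,2y,2z,2w$, of which at most
one vanishes at any point of $F$. Thus $F$ is a smooth complete intersection of
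two quadrics in $\P^3$, and so it is geometrically irreducible of genus $1$.
\end{proof}

\begin{define}
For rational numbers $\alpha,\beta,\gamma$ with distinct squares, consider the
elliptic curve and the point
\[
E_{\alpha,\beta,\gamma}\colon\ \eta^2=(\xi+\alpha^2)(\xi+\beta^2)(\xi+\gamma^2),
\qquad T=(0,\alpha\beta\gamma).
\]
We say that $(\alpha:\beta:\gamma)$ is \emph{torsion} if $T$ has finite order.
The isomorphism $(\xi,\eta)\mapsto(k^2\xi,k^3\eta)$ shows that this property is
unchanged when the triple is multiplied by $k\in\Q^*$.
\end{define}

\begin{lemma}\label{cover}
Let $F$ be a fibre through a general point $P$. If $F(\Q)$ is finite, then the
direction $(\alpha:\beta:\gamma)$ of $F$ at $P$ is torsion.
\end{lemma}

\begin{proof}
Centre the coordinates at $P$ and set $w=1$. By \eqref{line}, there is a
nonconstant function $t$ on $F$ with $x^2=1+r_1t$, $y^2=1+r_2t$, and
$z^2=1+r_3t$. Put
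\[
\xi=r_1r_2r_3\,t+\alpha\beta+\beta\gamma+\gamma\alpha,\qquad
\eta=r_1r_2r_3\,xyz.
\]
Then $\xi+\alpha^2=r_2r_3x^2$, $\xi+\beta^2=r_3r_1y^2$, and
$\xi+\gamma^2=r_1r_2z^2$. Hence $(\xi,\eta)$ defines a nonconstant morphism
over $\Q$ from the elliptic curve $(F,P)$ to $E_{\alpha,\beta,\gamma}$. Since
$F(\Q)$ is finite, so is $E_{\alpha,\beta,\gamma}(\Q)$.
\end{proof}

\begin{lemma}\label{torsion}
Suppose that $(\alpha:\beta:\gamma)$ is torsion and $\alpha\beta\gamma\ne0$.
\begin{itemize}
\item[(a)] For every prime $p$, the two largest of the valuations
$v_p(\alpha),v_p(\beta),v_p(\gamma)$ are equal.
\item[(b)] The following triple has distinct squares and is also torsion:
\[
(\beta^{-2}+\gamma^{-2}-\alpha^{-2}:\gamma^{-2}+\alpha^{-2}-\beta^{-2}:
\alpha^{-2}+\beta^{-2}-\gamma^{-2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\alpha,\beta,\gamma$ to be integers with no common factor. The tangent to
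$E_{\alpha,\beta,\gamma}$ at $T$ has slope
\[
\mu=\frac12\Bigl(\frac{\beta\gamma}{\alpha}+\frac{\gamma\alpha}{\beta}
+\frac{\alpha\beta}{\gamma}\Bigr),
\]
so $2T$ is an affine point with first coordinate
$\xi_0=\mu^2-\alpha^2-\beta^2-\gamma^2$. Set
\[
\alpha'=\mu-\frac{\beta\gamma}{\alpha},\qquad
\beta'=\mu-\frac{\gamma\alpha}{\beta},\qquad
\gamma'=\mu-\frac{\alpha\beta}{\gamma}.
\]
Then $\alpha'^2=\mu^2-\beta^2-\gamma^2=\xi_0+\alpha^2$, and likewise
$\beta'^2=\xi_0+\beta^2$ and $\gamma'^2=\xi_0+\gamma^2$. These squares are
distinct, and $\xi\mapsto\xi-\xi_0$ identifies $E_{\alpha,\beta,\gamma}$ with
$E_{\alpha',\beta',\gamma'}$ and $2T$ with $(0,\pm\alpha'\beta'\gamma')$. As
$(\alpha':\beta':\gamma')$ is the triple in (b), this proves (b).

By the Nagell--Lutz theorem $\xi_0$ is an integer. The rational numbers
$\beta'$ and $\gamma'$ thus have integral squares, so they are integers, and so
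is $\beta'+\gamma'=\beta\gamma/\alpha$. For (a) we may assume by symmetry that
$v_p(\alpha)\ge v_p(\beta)\ge v_p(\gamma)=0$, and then $\alpha\mid\beta\gamma$
forces $v_p(\alpha)=v_p(\beta)$.
\end{proof}

\begin{remark}
Torsion directions do occur. On $V_{-6,15,-10,1}$ the directions at $(1:1:1:1)$
are $(6:3:2)$ and $(1:2:3)$. For the first we find $\mu=7$ and $\xi_0=0$, so
$T$ has order $3$. The second is not torsion, by Lemma \ref{torsion}(a) with
$p=2$.
\end{remark}

\section{Proof of the main theorem}\label{proof}

\begin{define}
A fibre is \emph{rich} if it contains a general point and has infinitely many
rational points.
\end{define}

\begin{prop}\label{start}
At least one of the two fibres through a general point is rich.
\end{prop}

\begin{proof}
Otherwise both directions $(\alpha:\beta:\gamma)$ and
$(\alpha^{-1}:\beta^{-1}:\gamma^{-1})$ are torsion, by Lemma \ref{cover}.
Applying Lemma \ref{torsion}(a) to both, we see that for every prime $p$ the
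two largest of $v_p(\alpha),v_p(\beta),v_p(\gamma)$ are equal, and so are the
two smallest. Hence all three are equal for every $p$. This gives
$\alpha^2=\beta^2=\gamma^2$, contrary to Proposition \ref{reciprocal}(a).
\end{proof}

\begin{prop}\label{spread}
Let $F$ be a rich fibre. For all but finitely many $P\in F(\Q)$, the other
fibre through $P$ is rich as well.
\end{prop}

\begin{proof}
The curve $F$ is irreducible and contains a general point, so all but finitely
many of its rational points are general. Write $\lambda(F)=m/n$ with integers
$m,n$, and note that $mn(n-m)\ne0$.

Let $P\in F(\Q)$ be a general point whose other fibre is not rich, and let
$(\alpha:\beta:\gamma)$ be the direction of $F$ at $P$. Then
$(\alpha^{-1}:\beta^{-1}:\gamma^{-1})$ is torsion by Lemma \ref{cover}. By
Lemma \ref{torsion}(b), so is
\[
(k_1:k_2:k_3)=
(\beta^2+\gamma^2-\alpha^2:\gamma^2+\alpha^2-\beta^2:\alpha^2+\beta^2-\gamma^2),
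\]
where we take the $k_i$ to be integers with no common factor. Lemma
\ref{smooth} gives $(k_1-k_2)/(k_1-k_3)=m/n$, that is,
\begin{equation}\label{linear}
(n-m)k_1-nk_2+mk_3=0.
\end{equation}
This line in $\P^2$ has only three points with $k_1k_2k_3=0$. Suppose that
$k_1k_2k_3\ne0$, and let $p$ be a prime. By Lemma \ref{torsion}(a), the
valuations $v_p(k_i)$ are $0,e,e$ in some order, for some $e\geq 0$, so $p^e$
divides one of the coefficients in \eqref{linear}. It follows that each $k_i$
divides $mn(n-m)$.

There are therefore only finitely many possibilities for $(k_1:k_2:k_3)$, and
hence for
\[
(\alpha^2:\beta^2:\gamma^2)=(k_2+k_3:k_3+k_1:k_1+k_2).
\]
By Proposition \ref{reciprocal}(c), there are only finitely many possibilities
for $P$.
\end{proof}

These two propositions contain all the arithmetic needed for Theorem
\ref{main}, which we restate.

\begin{theorem}
\mainstatement
\end{theorem}

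\begin{proof}
By Proposition \ref{start} there is a rich fibre. Any other rich fibre meets it
in finitely many points, so Proposition \ref{spread} gives infinitely many rich
fibres. Each is an irreducible curve in the Zariski closure of $V(\Q)$, so this
closure is $V$.

We turn to the real points. Since $abcd>0$ and $V(\R)$ is nonempty, exactly two
of the coefficients are positive. After permuting the coordinates and rescaling
them over $\R$, we may write $V$ as $x^4+y^4=z^4+w^4$. We continue to mean by
$V(\Q)$ the rational points of the original surface. At a real point, the
complex numbers $x^2+iy^2$ and $z^2+iw^2$ have the same nonzero modulus. Let
$\theta,\phi\in[0,\pi/2]$ be their arguments, and put $u=\theta-\phi$ and
$v=\theta+\phi-\pi/2$. This defines a continuous surjection
\[
\rho\colon V(\R)\longrightarrow S=\{(u,v)\in\R^2:|u|+|v|\le\pi/2\}.
\]
Two points have the same image exactly when they differ by an element of the
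group $\Sigma$ of sign changes of the coordinates. As $V(\R)$ is compact,
$\rho$ identifies the square $S$ with $V(\R)/\Sigma$, so $\rho$ is an open map.
Since $V(\Q)$ is stable under $\Sigma$, it suffices to prove that
$\rho(V(\Q))$ is dense in $S$.

The two lines through a real point of the quadric $X^2+Y^2=Z^2+W^2$ have the
form
\[
X+iY=\zeta(Z+iW)\qquad\text{and}\qquad X+iY=\zeta'(Z-iW),
\]
where $|\zeta|=|\zeta'|=1$ and each equation stands for its real and imaginary
parts. The real loci of the two fibres through $P\in V(\R)$ are thus the
inverse images of the vertical and the horizontal chord of $S$ through
$\rho(P)$. Call a chord \emph{rich} if it comes from a rich fibre. A rich chord
has positive length, because general points map to the interior of $S$.

If $F$ is a rich fibre, then $F(\Q)$ is dense in $F(\R)$. Indeed, with a
rational point as origin, the closure $H$ of $F(\Q)$ is an infinite closed
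subgroup of the compact one-dimensional Lie group $F(\R)$, so it is a union of
components. Both $H$ and its complement in $F(\R)$ are then compact and stable
under $\Sigma$, so their images are disjoint closed sets covering a chord. A
chord is connected, so the complement is empty. Together with Proposition
\ref{spread}, this gives the following statement.
\begin{itemize}
\item[$(*)$] Every rich chord has a dense subset consisting of points of
$\rho(V(\Q))$ through which the perpendicular chord is also rich.
\end{itemize}

Now let $I$ and $J$ be nonempty open intervals with $I\times J\subset S$, and
choose $u^*\in I$, so that $|u^*|<\pi/2$. There is a rich chord, and by the
symmetry of $S$ and $(*)$ in $u$ and $v$ we may suppose that it is given by
$u=u_0$. It contains $(u_0,0)$, so by $(*)$ there is a rich chord $v=v_1$ with
$|v_1|<\pi/2-|u^*|$. This chord contains $(u^*,v_1)$, so by $(*)$ there is a
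rich chord $u=u_2$ with $u_2\in I$. That chord contains $\{u_2\}\times J$, and
a last application of $(*)$ gives a point of $\rho(V(\Q))$ in $I\times J$.
Every nonempty open subset of $S$ contains such a rectangle, so $\rho(V(\Q))$
is dense in $S$.
\end{proof}

\begin{remark}
The chord $v=0$ is the image of a singular fibre that meets every vertical
chord. The idea of travelling close to such a fibre comes from the proof of
real density in \cite{LMvL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ}
B.~M. Bekker and Yu.~G. Zarhin,
\emph{The divisibility by $2$ of rational points on elliptic curves},
arXiv:1702.02255.

\bibitem{BT}
F.~A. Bogomolov and Yu.~Tschinkel,
\emph{Density of rational points on elliptic K3 surfaces},
Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem{elkies}
N.~D. Elkies,
\emph{On $A^4+B^4+C^4=D^4$},
Math. Comp. \textbf{51} (1988), 825--835.

\bibitem{HT}
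J.~Harris and Yu.~Tschinkel,
\emph{Rational points on quartics},
Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem{LMvL}
A.~Logan, D.~McKinnon, and R.~van Luijk,
\emph{Density of rational points on diagonal quartic surfaces},
Algebra Number Theory \textbf{4} (2010), 1--20; arXiv:0812.4779.

\bibitem{vL}
R.~van Luijk,
\emph{Density of rational points on elliptic surfaces},
Acta Arith. \textbf{156} (2012), 189--199; arXiv:1009.4306.

\bibitem{richmond}
H.~W. Richmond,
\emph{On the Diophantine equation $F\equiv ax^4+by^4+cz^4+dw^4=0$, the product
$abcd$ being a square number},
J. London Math. Soc. \textbf{19} (1944), 193--194.

\bibitem{AEC}
J.~H. Silverman,
\emph{The arithmetic of elliptic curves}, second edition,
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{ST}
J.~H. Silverman and J.~Tate,
\emph{Rational points on elliptic curves},
Undergraduate Texts in Mathematics, Springer, 1992.

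\bibitem{SDdiag}
P.~Swinnerton-Dyer,
\emph{Arithmetic of diagonal quartic surfaces, II},
Proc. London Math. Soc. (3) \textbf{80} (2000), 513--544.

\bibitem{SD}
P.~Swinnerton-Dyer,
\emph{Density of rational points on certain surfaces},
Algebra Number Theory \textbf{7} (2013), 835--851.

\end{thebibliography}

\end{document}
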